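# Holographic imaging of arbitrarily large arrays of light scatterers at the quantum limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many photons are needed to image coherent scatterers on a 2D grid of arbitrary size. With a camera and a reference beam that is updated between frames, each site is identified with error probability $\exp[-(1-o(1))N]$, where $N$ is the number of detected photons per scatterer. No measurement has a larger exponent, and off-axis holography reaches at most one quarter of it. The number of frames is independent of the size of the array. For point scatterers, one plane probe wave suffices whenever the lattice constant exceeds $\lambda/(2\,\mathrm{NA})$. We also locate the photon number for 96% fidelity at the parameters of a recent experiment. For point scatterers it is 6.12–6.27 with an off-axis hologram, 3.06–3.14 with an in-line hologram, and 1.87–1.96 with the best measurement.

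## 1 Introduction

Quantum gas microscopes reveal which sites of an optical lattice hold an atom [1,2]. Because photon scattering heats the atoms, much work has gone into better reconstruction algorithms [3,4] and shorter exposures [5]. A few scattered photons are enough when widely spaced atoms are probed one at a time inside a cavity [6]. Dense arrays under uniform illumination are harder to read, since the images of neighbouring sites overlap.

Hoffmann et al. proposed reading such arrays by off-axis holography [7]. Kölle et al. tested the method on masks with $9\times9$ sites [8]. They reached 96% fidelity with about 200 photons per hole, and their simulations gave about 20. They also expected a 500 nm lattice to require a larger numerical aperture (NA) than theirs. Off-axis holography can operate at the shot-noise limit [9], and it has recently been used to read cavity arrays with a few detected photons [10].

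The shot noise of a strong reference beam is not the fundamental limit, however. Nulling receivers avoid it by subtracting a trial field and counting the remaining photons [11–13]. The result closest to ours is due to Nair, Guha and Tan [14]. They showed that nulling the hypotheses one after another attains the optimal error exponent, which is four times the heterodyne exponent. Their theorem concerns $N\to\infty$ for a fixed set of hypotheses, and for $M$ sites their receiver needs at least $2^M-2$ frames. It gives no useful bound when the array grows and $N$ stays fixed or grows like $\ln M$. Other related work uses a quantum computer as the receiver [15] or bounds the capacity of a diffraction-limited memory [16].

In this work we remove the dependence on $M$. A short hologram supplies a first guess with few errors. Nulling then locates these errors and repairs them in parallel. We prove that this attains the quantum-optimal exponent uniformly in the array size and in the pattern, although the light of different sites is never separated. We find apertures for which the overlap costs nothing in the exponent, including that of Ref. [8] at 500 nm spacing. Finally, we give upper and lower bounds at the 96% benchmark. All results are analytical.

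## 2 Setup

Lengths are measured in units of the lattice constant $a$. The array is a finite set $\Lambda\subset\mathbb Z^2$ of $M$ sites with occupations $x_n\in\{0,1\}$, and $x_n=0$ outside $\Lambda$. Distances between sites are taken in the maximum norm. A plane probe wave of wavelength $\lambda$ and in-plane spatial frequency $q_0$ illuminates the array. We use scalar fields and single coherent scattering, and the unscattered probe does not reach the camera.

The objective transmits spatial frequencies $|q|\le r$, where $r=a\,\mathrm{NA}/\lambda$. The pupil function $P(q)$ is smooth on this closed disc, vanishes outside it, and obeys $\int|P|^2=1$. It includes the form factor of a scatterer and any known aberration. In the image plane, site $n$ and pattern $x$ produce the fields

$$
h_n(s)=e^{2\pi i q_0\cdot n}\!\int P(q)\,e^{2\pi i q\cdot(s-n)}\,d^2q,\qquad u_x=\sum_n x_nh_n. \tag{1}
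$$

After all losses, the light is a coherent state with amplitude $\sqrt N u_x$. Detectors are otherwise ideal. The fidelity $F$ is the probability that a site is assigned correctly.

For a real sequence $e$, write $\hat e(q)=\sum_ne_ne^{-2\pi iq\cdot n}$. Parseval's theorem and the symmetry $|\hat e(q)|=|\hat e(-q)|$ give

$$
\|u_e\|^2=\int_{[0,1]^2} g\,|\hat e|^2\,d^2q,\qquad g(q)=\frac12\sum_{\pm}\sum_{j\in\mathbb Z^2}|P(q_0\pm q+j)|^2. \tag{2}
$$

The function $g$ has mean 1. We assume the following **covering condition**: for every $q$, one of the points $q_0\pm q+j$ lies in the open pupil, and $P\ne0$ there. It implies $g\ge g_{\min}>0$ for some constant $g_{\min}$ (Appendix 9.1).

The smallest energy by which two patterns can differ is

$$
\Delta=\inf\{\|u_e\|^2:\ e_n\in\{0,\pm1\},\ e\ne0\text{ finitely supported}\}. \tag{3}
$$

We have $g_{\min}\le\Delta\le1$. The value 1 is that of an isolated scatterer.

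## 3 Reconstruction from a single hologram

Let a strong reference of amplitude $E_R$ and phase $\varphi(s)$ fall on the camera. Subtract its mean intensity and divide by $E_R$. In the limit $E_R\to\infty$, the data are $2\sqrt N\,\mathrm{Re}(u_xe^{-i\varphi})$ plus real white noise of unit strength. If the reference is tilted enough to separate the two sidebands, demodulation gives

$$
Y=\sqrt N\,u_x+W, \tag{4}
$$

where $W$ is complex white noise of variance $1/2$ per quadrature. A camera in the Fourier plane, as in Ref. [8], gives equivalent data when the twin images do not overlap. We take Eq. (4) as the definition of an ideal off-axis hologram.

We remove the crosstalk by the standard zero-forcing method [17]. The matrix $G_{mn}=\mathrm{Re}\langle h_m,h_n\rangle$ acts on $\ell^2(\mathbb Z^2)$ as multiplication by $g$ in Fourier space. Define

$$
\psi_n=\sum_m(G^{-1})_{nm}h_m,\qquad \xi_n=\mathrm{Re}\langle\psi_n,Y\rangle/\sqrt N .
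$$

Then $\xi-x$ is centred Gaussian noise with covariance $G^{-1}/(2N)$. We declare site $n$ occupied if $\xi_n>1/2$. With $Q$ the standard Gaussian tail function, every pattern in every array gives

$$
1-F=Q\big(\sqrt{N/(2H)}\big),\qquad H=\int_{[0,1]^2}\frac{d^2q}{g}. \tag{5}
$$

If the fields $h_n$ are real, we can instead use a flat, phase-locked reference with $\varphi=0$. This in-line hologram halves the noise variance, so that $1-F=Q(\sqrt{N/H})$.

We also need a bound on simultaneous errors. If $w$ specified sites are all wrong, a fixed signed sum of their noises is at least $w/2$. This sum has variance at most $w/(2Ng_{\min})$, and hence

$$
\Pr(w\text{ specified sites are all wrong})\le e^{-g_{\min}Nw/4}. \tag{6}
$$

## 4 Numerical aperture

At normal incidence, the first diffraction orders enter the objective only for $r\ge1$. Smaller apertures can still have $\Delta=1$, an effect analogous to the one found by Mazo in data transmission [18]. A simple sufficient condition is $g_{\min}\ge1/2$, since any $e$ with two or more nonzero entries then has $\|u_e\|^2\ge1$.

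**Proposition.** *For point scatterers, i.e. constant $P$ on the pupil, the covering condition holds and $\Delta=1$ in each of these cases:*

*(a) $q_0=0$ and $r>1/\sqrt2$;*

*(b) $q_0=(1/4,1/4)$ and $r>1/2$.*

*Proof.* (a) Every point of the plane is within Euclidean distance $1/\sqrt2$ of $\mathbb Z^2$, which gives the covering condition. The quantity $\pi r^2g(q)$ counts the lattice points in a disc of radius $r$. This count is at least 1. It is also at least $\pi(r-1/\sqrt2)^2$, because the unit cells of these points cover the concentric disc of radius $r-1/\sqrt2$. Using the first bound for $r\le\sqrt2$ and the second otherwise, we get $g\ge1/(2\pi)$. Thus $\|u_e\|^2>1$ if $e$ has $w\ge7$ nonzero entries.

Two sites at Euclidean distance $d\ge1$ have overlap $2J_1(t)/t$, with $t=2\pi rd>4.4$. This lies beyond the first zero of the Airy function, where its modulus is at most $0.133<1/7$. For $1\le w\le6$ we therefore have $\|u_e\|^2\ge w-w(w-1)/7\ge1$.

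(b) The points $\pm q_0+\mathbb Z^2$ form a square lattice of spacing $1/\sqrt2$. Its covering radius is $1/2$, which gives the covering condition. The tilt multiplies $G_{mn}$ by $\cos[\pi(n_1+n_2-m_1-m_2)/2]$. This factor vanishes between the two checkerboard sublattices. Within either sublattice it equals $\sigma_m\sigma_n$, where $\sigma_n=(-1)^{\lfloor(n_1+n_2)/2\rfloor}$. So $\|u_e\|^2$ is a sum of two terms of the form in (a), with $e_n$ replaced by $\sigma_ne_n$ and $r$ by $\sqrt2\,r$. ∎

For $\lambda=671$ nm and $a=1\,\mu$m, case (a) includes all three apertures of Ref. [8], down to $\mathrm{NA}=0.5$. For $a=500$ nm and $\mathrm{NA}=0.75$ we have $r=0.56$, and case (b) applies with the probe tilted by $28^\circ$.

No plane wave satisfies the covering condition for $r\le1/2$. On the unit torus, one open disc then misses a whole line $q_1=\text{const}$, and the other disc cannot cover that line.

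## 5 Photon shot noise and the quantum limit

Let all patterns be equally likely. Following Forney [19], we obtain lower bounds by revealing every site except one. This leaves two equally likely coherent states with squared overlap $e^{-N}$. Helstrom's formula [20] gives, for any measurement,

$$
1-F\ge\varepsilon(N):=\tfrac12\big(1-\sqrt{1-e^{-N}}\big)\ge\tfrac14e^{-N}. \tag{7}
$$

This includes measurements with feedback, since they act on the same state.

For holograms, the remaining task is to distinguish two Gaussian distributions. Their means are $\sqrt{2N}$ standard deviations apart in Eq. (4), and at most $2\sqrt N$ apart for any fixed strong reference. Whatever the image processing,

$$
1-F\ge Q\big(\sqrt{N/2}\big)\ \ \text{(off-axis)},\qquad 1-F\ge Q\big(\sqrt N\big)\ \ \text{(fixed strong reference)}. \tag{8}
$$

The same argument applies to any two patterns that differ by $e$, with $N$ replaced by $N\|u_e\|^2$. The worst-case error over sites, patterns and arrays is therefore at least $e^{-\Delta N}/4$. Its exponent is at most $\Delta$ for any measurement, $\Delta/2$ for a fixed strong reference, and $\Delta/4$ for an off-axis hologram.

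## 6 Reconstruction with an adaptive reference beam

We now attain the exponent $\Delta$. Fix a small $\delta$, with $1/\delta$ an integer and $5\delta<\Delta$. A fixed amplitude mask smooths the rim of the pupil. Let $B_n$ be the square of $(2L+1)^2$ unit cells centred on site $n$ in the image plane. The mask and the constants $L,\theta,K,J,\ell$ are chosen in the Appendix. They depend only on $\delta$, $P$ and $q_0$.

**First frame.** Spend a fraction $\delta$ of the exposure on an off-axis hologram. Section 3 gives a first guess $z=z^0$. Start with an empty set $A$ of suspect sites.

**Nulling frames.** Divide the rest of the exposure into $K$ rounds of $J$ frames. Each frame has $\tau=(1-\delta)N/(KJ)$ photons per scatterer. In each frame, add the reference field $-\sqrt\tau\,u_z$ through a highly transmitting beam splitter. This field is the image of a programmable mask that displays the current guess. The camera then sees the intensity $\tau|u_{x-z}|^2$. Call a site $n\in\Lambda$ *bright* if at least $\theta\tau$ photons are counted in $B_n$.

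Each round has three steps.

1. At the start, link any two sites of $A$ whose distance is at most $\ell$. Call the connected components *groups*.
2. After each frame, advance the guess on every group that contains a bright site. To advance the guess on a group $\Gamma$, read its bits as a binary number and add 1 modulo $2^{|\Gamma|}$.
3. At the end, add to $A$ every site that was bright in at least $\delta J$ frames of the round.

The output is the final guess $z$. Step 2 is the sequential nulling of Refs. [13,14], applied to each group separately.

**Theorem.** *Under the covering condition, there is a constant $C$, depending only on $\delta$, $P$ and $q_0$, such that*

$$
\Pr(z_n\ne x_n)\le C\,e^{-(\Delta-5\delta)N} \tag{9}
$$

*for every $N>0$, every finite array, every pattern and every site. The number of frames, $1+KJ$, is independent of $M$ and $N$.*

By Sec. 5, the optimal exponent for arrays of unrestricted size is thus exactly $\Delta$.

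The proof, in Appendices 9.1 and 9.2, rests on an asymmetry of photon counting. A wrong site stays dark in a frame with probability at most about $e^{-\Delta\tau}$. A correct region appears bright with a probability whose exponent can be made as large as we wish. The hologram limits the number of errors near a given site, and only that many rounds are needed to make them all suspects. An error can therefore survive only if some wrong site stays dark during almost the entire exposure.

## 7 Minimal photon number

We first ask for an image without a single error.

**Corollary.** *Let $\Delta=1$, fix $0<\eta<1$, and let $M\to\infty$.*

*(i) With $N=(1+\eta)\ln M$, adaptive holography recovers any pattern with probability tending to 1, using a bounded number of frames.*

*(ii) With $N\le(1-\eta)\ln M$, every measurement recovers a uniformly random pattern with probability tending to 0.*

*(iii) For an off-axis hologram, this failure persists up to $N=4(1-\eta)\ln M$.*

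Part (i) follows by summing Eq. (9) over the sites, with $(1+\eta)(1-5\delta)>1$. Parts (ii) and (iii) are proved in Appendix 9.3.

The constants in our proof of Eq. (9) are far too large for it to be useful at 96% fidelity, so we treat that benchmark separately. Let $N_{96}$ be the least $N$ that gives $F\ge0.96$ for uniformly random patterns. We use the parameters of Ref. [8]: $a=1\,\mu$m, $\lambda=671$ nm, $\mathrm{NA}=0.75$ and normal incidence. The following bounds hold for every array size (Appendix 9.4).

| Measurement | Lower bound on $N_{96}$ | Upper bound, point scatterers | Upper bound, holes of radius 0.3 µm |
|---|---|---|---|
| Off-axis hologram | 6.12 | 6.27 | 8.1 |
| In-line hologram | 3.06 | 3.14 | 4.1 |
| Best measurement | 1.87 | 1.96 | 4.1 |

The value 1.96 uses a linear mode sorter followed by Dolinar receivers [12]. The other upper bounds need one camera frame and the filter of Sec. 3. We also find $g_{\min}>1/2$ for the holes, so the Theorem applies to them with $\Delta=1$.

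These are detected photons, whereas Ref. [8] quotes photons per hole. In our model the objective collects 65% of the light from a hole, and the camera of Ref. [8] has a quantum efficiency of 73%. With no further loss, an off-axis hologram needs at least 12.8 photons per hole. The simulated value of about 20, which includes further losses, is thus already close to the limit of that method. An in-line hologram goes below this limit and needs fewer than 9.

## 8 Summary and conclusion

A camera with an adaptive reference beam reads a lattice of coherent scatterers with the best error exponent that quantum mechanics allows, using a number of frames independent of the array size. For point scatterers with $a>\lambda/(2\,\mathrm{NA})$ and a suitable probe direction, an error-free image requires asymptotically $\ln M$ detected photons per scatterer. Off-axis holography requires at least four times as many. For point scatterers at the parameters of Ref. [8], we have determined the photon number for 96% fidelity to within 5%.

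These statements concern an ideal apparatus and a fixed coherent probe. We have assumed exact nulling and neglected atomic motion and multiple scattering. The analysis does not explain the gap between measurement and simulation in Ref. [8]. Finding a feedback rule with a practical number of frames, and treating apertures that violate the covering condition, remain open problems.

## 9 Appendix

### 9.1 Light from a wrong guess

In Eq. (2), keep only the terms with $|q_0\pm q+j|<r'$, where $r'<r$. The resulting function of $q$ is lower semicontinuous and increases with $r'$. By the covering condition, the open sets on which these functions are positive cover the torus. By compactness, one of the functions is positive everywhere and has a minimum $g_0>0$. In particular, $g\ge g_0$.

Now multiply $P$ by a smooth mask with values in $[0,1]$ that equals 1 for $|q|\le r'$ and vanishes near the rim. For all $r'$ close enough to $r$, the masked $g$ is smooth and at least $g_0$, and the masked $h_n$ decay faster than any power.

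If $e$ has at least $1/g_0$ nonzero entries in $\{\pm1\}$, its masked energy is at least 1. Otherwise $|\hat e|\le1/g_0$, and the mask removes an energy of at most $g_0^{-2}\int_{|q|>r'}|P|^2$. We can therefore fix $r'$ so that every $e$ in Eq. (3) has masked energy at least $\Delta-\delta/2$. Here and in Appendix 9.2, fields are masked, while $\Delta$ and $N$ keep their original meaning.

**Lemma.** *Put $I_n(e)=\int_{B_n}|u_e|^2$. There are an integer $L$ and a function $\beta(R)\to0$ such that, for every $e\in\{0,\pm1\}^{\mathbb Z^2}$:*

*(a) if $e_n\ne0$, then $I_n(e)\ge\Delta-\delta$;*

*(b) if $e$ vanishes within distance $R$ of $n$, then $I_n(e)\le\beta(R)$.*

*Proof.* By translation we may take $n=0$. Suppose that (a) fails for every $L$. A subsequence of the counterexamples converges site by site to some $e$ with $e_0\ne0$. The fields converge pointwise, because $\sum_m|h_m|$ is bounded. Fatou's lemma gives $\|u_e\|^2\le\Delta-\delta$.

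Since $1/g$ is smooth, the rows of $G^{-1}$ are absolutely summable and each $\psi_m$ is integrable. Thus $\mathrm{Re}\langle\psi_m,u_e\rangle=e_m$, even if $e$ has infinite support. Take any $w$ sites of the support and let $\psi$ be the sum of $e_m\psi_m$ over them. Then

$$
w=\mathrm{Re}\langle\psi,u_e\rangle\le\sqrt{w/g_0}\,\|u_e\| .
$$

Hence $w\le1/g_0$, and $e$ has finite support. But then $\|u_e\|^2\ge\Delta-\delta/2$, a contradiction. This proves (a) and fixes $L$.

For (b), take $\beta(R)=\int_{B_0}\big(\sum_{|m|>R}|h_m|\big)^2$, which tends to zero by the decay of $h_m$. ∎

### 9.2 Proof of the Theorem

**Counting statistics.** Choose $\theta>0$ with $\theta[1+\ln(1/\theta)]\le\delta$ and $\theta\le\delta$. Given all earlier frames, the count in $B_n$ is Poisson with mean $\mu=\tau I_n(x-z)$. The Chernoff bound for either tail at a level $y$ is $e^{-\mu}(\mathrm e\mu/y)^y$, where $\mathrm e$ is Euler's number.

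Call a frame a *miss at $n$* if $z_n\ne x_n$ but $n$ is not bright. Call it an *$R$-stray at $n$* if $x-z$ vanishes within distance $R$ of $n$ but $n$ is bright. By the Lemma, conditionally on the past,

$$
\Pr(\text{miss at }n)\le e^{-(\Delta-2\delta)\tau},\qquad \Pr(R\text{-stray at }n)\le\big(\mathrm e\beta(R)/\theta\big)^{\theta\tau}. \tag{10}
$$

For events in distinct specified frames, these bounds multiply.

**Constants.** We choose them in the following order.

1. $k=\lceil4/(g_0\delta)\rceil$ and $K=k/\delta$.
2. An integer $R$ such that $\theta\delta(1-\delta)K^{-1}\ln[\theta/(\mathrm e\beta(R))]\ge1$.
3. $S=k(2KR+1)^2$ and $J=2^S/\delta$.
4. An integer $\ell\ge1$ such that $\theta(1-\delta)(KJ)^{-1}\ln[\theta/(\mathrm e\beta(\ell))]\ge1$.
5. $D=2KR+\ell$.

**A good event.** Fix a site $o$. Let $\Omega$ consist of the sites of $\Lambda$ within distance $(k+1)D$ of $o$. Its size is bounded independently of $\Lambda$. Consider three conditions.

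- (G1) The first guess has at most $k$ errors in $\Omega$.
- (G2) No site of $\Omega$ has $\delta J$ or more $R$-strays in one round.
- (G3) No site of $\Omega$ ever has an $\ell$-stray.

We apply Eq. (6) with $\delta N$ photons to (G1), and Eq. (10) to (G2) and (G3). The probability that one of the conditions fails is at most

$$
\big(|\Omega|^{k+1}+|\Omega|K2^J+|\Omega|KJ\big)\,e^{-N}. \tag{11}
$$

Assume from now on that all three hold.

**Isolating the neighbourhood of $o$.** By (G1), one of the shells $jD<|n-o|\le(j+1)D$, with $0\le j\le k$, contains no error of $z^0$. Let $\mathcal E$ be the set of errors of $z^0$ with $|n-o|\le jD$. Then $|\mathcal E|\le k$.

Let $U_i$ be the union of all errors of $z^0$ and the suspect set after $i$ rounds. The guess changes only on suspects, so every error during round $i+1$ lies in $U_i$. By (G2), a site of $\Omega$ that becomes a suspect in that round is within distance $R$ of $U_i$. By induction, every $n\in U_i$ is either within distance $iR$ of $\mathcal E$ or satisfies $|n-o|>(j+1)D-iR$. Sites outside $\Omega$ satisfy the second alternative automatically.

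Call a site *near* if it is within distance $KR$ of $\mathcal E$, and *far* if $|n-o|>(j+1)D-KR$. There are at most $S$ near sites, and they all lie in $\Omega$. Near and far sites are more than $D-2KR=\ell$ apart, so each group is entirely near or entirely far. The only near errors of $z^0$ are those in $\mathcal E$. Finally, $o$ is not far, so it can be wrong only if it is near.

**Rounds that start with $\mathcal E\not\subset A$.** Pick $m\in\mathcal E\setminus A$. The guess at $m$ is wrong throughout the round. If $m$ does not become a suspect, then at least $(1-\delta)J$ frames are misses at $m$. Since $|\mathcal E|\le k$, the chosen site becomes a suspect in at most $k$ such rounds.

**Rounds that start with $\mathcal E\subset A$.** Every near error now lies in $A$. For a near group $\Gamma$, any error within distance $\ell$ of $\Gamma$ therefore belongs to $\Gamma$. If the guess on $\Gamma$ is correct, (G3) shows that no site of $\Gamma$ is bright, and the guess stays correct. If it is wrong, each frame either advances it or is a miss at a site of $\Gamma$. The correct guess is reached after fewer than $2^S=\delta J$ advances.

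So either the round ends with all near groups correct, or at least $(1-\delta)J$ of its frames contain a miss in $\Omega$. In the first case all near sites are correct. They remain so in every later round, because near suspects added later are already correct.

**Counting misses.** If the final guess at $o$ is wrong, all but at most $k$ rounds contain at least $(1-\delta)J$ frames with a miss in $\Omega$. There are thus at least

$$
(K-k)(1-\delta)J=(1-\delta)^2KJ
$$

such frames. We now drop the assumption (G1)–(G3) and bound the probability of this many misses. Summing Eq. (10) over the choices of frames and sites gives

$$
(2|\Omega|)^{KJ}\,e^{-(1-\delta)^3(\Delta-2\delta)N}.
$$

Since $\Delta\le1$, we have $(1-\delta)^3(\Delta-2\delta)\ge\Delta-5\delta$. Adding Eq. (11) proves Eq. (9). ∎

### 9.3 Lower bounds for the whole array

Some coset of $p\mathbb Z^2$ contains $m\ge M/p^2$ sites of $\Lambda$. Reveal all other sites and subtract their field. On the coset, the complex Gram matrix of the $h_n$ has norm at most

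$$
\sup_q\ p^{-2}\sum_{j\in\mathbb Z^2}\big|P\big(q_0+(q+j)/p\big)\big|^2 .
$$

This is a Riemann sum for $\int|P|^2=1$, so it is at most $1+\eta$ for a sufficiently large fixed $p$. The map from $m$ orthonormal modes to the fields $h_n/\sqrt{1+\eta}$ is then a contraction, which lossy linear optics can implement. Our measurement can therefore do no better than one on $m$ independent modes, each empty or containing a coherent state of $(1+\eta)N$ photons.

The optimal success probability for states $\rho_b$ with priors $p_b$ is the least trace of an operator $Z$ obeying $Z\ge p_b\rho_b$ for all $b$ [21]. The $m$-th tensor power of a feasible $Z$ is feasible for $m$ independent modes. The probability of a perfect image is thus at most

$$
[1-\varepsilon((1+\eta)N)]^m\le\exp\big(-M^{\eta^2}/(4p^2)\big)
$$

for $N\le(1-\eta)\ln M$. This proves (ii).

Similarly, the data (4) can be generated from $m$ independent heterodyne outputs by applying the contraction and adding independent noise. The success probability is at most $[1-Q(\sqrt{(1+\eta)N/2})]^m$. For $N\le4(1-\eta)\ln M$, the value of $Q$ is at least $M^{-1+\eta^2+o(1)}$. This proves (iii). ∎

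### 9.4 Bounds at 96% fidelity

The lower bounds follow from Eqs. (7) and (8), using $Q(1.7507)=0.04$ and $\varepsilon(1.873)=0.04$. The pupil radius is $r=1.1177$.

By symmetry it suffices to consider $q=(q_1,q_2)$ with $0\le q_2\le q_1\le1/2$. The squared distances from $q$ to $(0,0)$ and to $(1,0)$ sum to at most $4q_1^2-2q_1+1\le1$. Hence at least two terms $P(q+j)$ lie in the pupil.

**Point scatterers.** We obtain $g\ge2/(\pi r^2)>0.509$. Two pupils at distance $d\le2r$ overlap in the area

$$
O(d)=2r^2\arccos(d/2r)-(d/2)\sqrt{4r^2-d^2}.
$$

Since $2r<\sqrt5$,

$$
\int g^2=\frac{O(0)+4[O(1)+O(\sqrt2)+O(2)]}{(\pi r^2)^2}=\frac{3.9249+4(1.7664+0.9893+0.1585)}{15.4048}.
$$

Thus $V:=\int(g-1)^2\le0.0115$. The identity $1/g=2-g+(g-1)^2/g$ gives $H\le1+V/0.509<1.0226$. Section 3 then yields the values 6.27 and 3.14.

**Mode sorter.** For point scatterers at normal incidence, the Löwdin modes [22] $\phi_n=\sum_m(G^{-1/2})_{nm}h_m$ are orthonormal. Mode $n$ carries the real amplitude $\sqrt N(\gamma x_n+c_n)$, where $\gamma=\int\sqrt g$ and $c_n=\sum_{m\ne n}(G^{1/2})_{nm}x_m$. The crosstalk $c_n$ is independent of $x_n$. Its variance is at most $(1-\gamma^2)/4$, because $G_{nn}=1$. Moreover,

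$$
1-\gamma^2\le2(1-\gamma)=\int(\sqrt g-1)^2\le\frac{V}{(1+\sqrt{0.509})^2}<0.004 .
$$

We displace away the mean crosstalk and apply the Helstrom measurement for the amplitudes $0$ and $\gamma\sqrt N$, which a Dolinar receiver implements [12].

For real $\alpha$, the first and second derivatives of the coherent state $|\alpha\rangle$ have norms $1$ and $\sqrt3$. Any measurement effect $\Pi$ obeys $\|\Pi-\tfrac12\|\le\tfrac12$, so the second derivative of $\langle\alpha|\Pi|\alpha\rangle$ has modulus at most $1+\sqrt3$. In a Taylor expansion in the centred crosstalk, the linear term averages to zero. Hence

$$
1-F\le\varepsilon(\gamma^2N)+\frac{1+\sqrt3}{8}\,N(1-\gamma^2).
$$

At $N=1.96$, the right side is below $0.0369+0.0028<0.04$.

**Holes.** A uniformly transmitting hole of radius $b=0.3$ has the form factor $f(q)=2J_1(2\pi b|q|)/(2\pi b|q|)$. In the pupil, $|P|^2=\pi b^2f^2/\kappa$, where

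$$
\kappa=1-J_0^2(2\pi br)-J_1^2(2\pi br)
$$

is the collected fraction. It lies between 0.651 and 0.652.

We have $f(q)\ge1-0.445|q|^2$. The two terms identified above therefore have form factors with sum at least 1.555. Their squares sum to at least 1.209, so $g\ge0.524$.

Holes on distinct sites do not overlap, so Poisson summation gives $\pi b^2\sum_jf(q+j)^2=1$. Hence $g\le1/\kappa<1.54$. Bounding the convex function $1/g$ by its chord, and using $\int g=1$, we find

$$
H\le\frac{0.524+1.54-1}{0.524\times1.54}<1.32 .
$$

Section 3 then yields the values 8.1 and 4.1.
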